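\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Free}{\ensuremath{\mathrm{Free}}}
\newcommand{\dist}{\ensuremath{\mathrm{dist}}}
\newcommand{\Norm}{\ensuremath{\mathrm{Norm}}}
\newcommand{\F}{\mathbb{F}}

\title{Upper Domination: \\ a parameterized dichotomy in hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper domination number $\Gamma(G)$ is the largest size of a minimal dominating set of a graph $G$.
Deciding whether $\Gamma(G)\ge k$ is W[1]-hard, and it was asked in 2015 whether this problem belongs to W[1].
We prove that it is W[2]-hard, even for co-bipartite graphs and even if $\Gamma$ only has to be approximated
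within an arbitrary computable function. We then show that co-bipartite graphs are the only obstacle to approximation among all
hereditary classes of perfect graphs and all hereditary classes of bounded independence number, finitely defined or not.
If such a class omits a single co-bipartite graph, then a minimal dominating set of size $\Omega((\log \Gamma)^{1/7})$
can be found in polynomial time. For bounded independence number, the same condition also places the exact problem in W[1].
Both positive results hold in every class of bounded VC-dimension.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is {\it dominating} if it meets every closed neighbourhood, and it is a
{\it minimal} dominating set if it loses this property when any vertex is removed. The {\sc upper dominating set} problem
asks for a minimal dominating set of the largest possible size, which is denoted by $\Gamma(G)$. The problem is NP-hard \cite{CFHJ}.
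AbouEisha, Hussain, Lozin, Monnot, Ries and Zamaraev \cite{source} asked which hereditary classes make it difficult.
They proved NP-hardness for co-bipartite graphs, found a boundary class inside this class, classified the classes with one
forbidden induced subgraph, and raised the question of a dichotomy for all hereditary classes. A second boundary class was
found by Hussain \cite{Hussain}.

The parameterized complexity of the problem has not been determined even in general graphs. Bazgan et al.\ \cite{Bazgan} proved that
it is W[1]-hard, placed it in W[2], and left open whether it belongs to W[1]. (The problem is called W[2]-hard in \cite{source},
but the result of \cite{Bazgan} is W[1]-hardness, which is also how it is quoted in \cite{Hussain}.) Later work gave lower bounds on the
running time under the Exponential Time Hypothesis and its variants \cite{ABCS,DLP,Mary26}. We answer the question of Bazgan et al., and we
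solve the parameterized version of the classification problem in two large families of hereditary classes.

First, we prove that the problem is W[2]-hard for co-bipartite graphs. The proof gives an arbitrarily large gap: unless
$\mathrm{FPT}=\mathrm{W}[2]$, no fixed-parameter algorithm finds a minimal dominating set of size $g(\Gamma)$ for any computable
function $g$ tending to infinity, however slowly it grows.

Second, we prove that this hardness disappears in every class of bounded VC-dimension. In such a class, a minimal dominating
set of size $\Omega((\log\Gamma)^{1/7})$ can be found in polynomial time, and the exact problem belongs to W[1].
The second argument also places {\sc minimum dominating set} in W[1] in these classes. This was shown for intersection graphs of
semi-algebraic sets in \cite{BKW}.

Third, we combine these results into a dichotomy. Let $X$ be a hereditary class that consists of perfect graphs or has bounded independence
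number, and assume $\mathrm{FPT}\ne\mathrm{W}[2]$. Then $\Gamma$ can be approximated in $X$ within some function of the optimum if and only
if $X$ does not contain all co-bipartite graphs. The class $X$ need not be finitely defined. These results concern parameterized
complexity and approximation, and they do not decide the conjecture of \cite{source} on polynomial-time solvability versus NP-hardness.

The paper is arranged as follows. Section~\ref{sec:pre} contains definitions and the known results that we use.
Section~\ref{sec:hard} proves the hardness result, and Section~\ref{sec:alg} develops the two algorithms.
Section~\ref{sec:main} derives the dichotomy and identifies the corresponding boundary class. Section~\ref{sec:con} lists open problems.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple, and logarithms written $\log$ are binary. For a graph $G=(V,E)$ we write $n=|V|$.
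The closed neighbourhood of a vertex $v$ is denoted by $N[v]$, and the independence number of $G$ by $\alpha(G)$.
A graph is {\it co-bipartite} if its vertex set is a union of two cliques. It is {\it $H$-free} if none of its
induced subgraphs is isomorphic to $H$, and $\Free(M)$ is the class of graphs that are $H$-free for all $H\in M$.
A class is {\it hereditary} if it is closed under vertex deletion.

Co-bipartite graphs are perfect and have independence number at most 2. In a perfect graph $G$, a maximum independent set and
a partition of $V$ into $\alpha(G)$ cliques can be found in polynomial time \cite{GLS}.

Any dominating set can be reduced to a minimal one in polynomial time, and any maximal independent set is a minimal dominating set.
If $T$ is a minimal dominating set, then each $t\in T$ has a {\it private neighbour}, i.e.\ a vertex $u$, possibly $t$ itself, with
$N[u]\cap T=\{t\}$. Choosing one private neighbour for each $t$ gives the following.

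\begin{lemma}\label{lem:private}
Every graph $G$ has a dominating set $T$ and a set $P$ of $\Gamma(G)$ vertices such that $|N[t]\cap P|\le 1$ for all $t\in T$.
\end{lemma}

\subsection{VC-dimension}

The {\it traces} of a family $\mathcal F$ on a set $S$ are the sets $F\cap S$ with $F\in\mathcal F$. The set $S$ is {\it shattered}
if all its subsets are traces, and the {\it VC-dimension} of $\mathcal F$ is the largest size of a shattered set.
For a graph, these terms refer to the family of closed neighbourhoods. We need Sauer's lemma \cite{Sauer} and the
Vapnik--Chervonenkis inequality (see \cite[Chapter 3]{DL}).

\begin{lemma}\label{lem:sauer}
A family of VC-dimension at most $d$ has at most $(m+1)^d$ traces on a set of size $m$.
\end{lemma}

\begin{lemma}\label{lem:vc}
There is an absolute constant $C$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set, with at most $\pi$
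traces on every set of size at most $s$. If $z_1,\ldots,z_s$ are drawn independently from a distribution $\mu$, then
$$\mathbb E\ \max_{F\in\mathcal F}\left|\frac{|\{i: z_i\in F\}|}{s}-\mu(F)\right|\le C\sqrt{\frac{\ln(2\pi)}{s}}.$$
\end{lemma}

The connection between VC-dimension and co-bipartite graphs is known (see \cite{BLLPT}). We prove the form that we use.

\begin{lemma}\label{lem:cob}
Let $H$ be a co-bipartite graph with $h$ vertices and let $G$ be $H$-free.
\begin{itemize}
\item[(a)] If $A$ and $B$ are disjoint cliques of $G$, then the sets $N[a]$, $a\in A$, do not shatter any $h$ vertices of $B$.
\item[(b)] The VC-dimension of $G$ is bounded by a function of $h$ and $\alpha(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $h$ vertices of $B$ are shattered, and identify them with the vertices of $H$. Partition $H$ into cliques $H_1$ and $H_2$.
For each $x\in H_2$, choose a vertex of $A$ whose trace consists of $x$ and the $H$-neighbours of $x$ in $H_1$.
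The chosen vertices are distinct, and together with $H_1$ they induce a copy of $H$.

(b) By Ramsey's theorem, there is a number $R$, depending only on $h$ and $\alpha(G)$, such that any $R$ vertices of $G$ include a clique of size $h$.
By the same theorem, it suffices to show that no clique $S$ of size $h2^R$ is shattered. Otherwise, split $S$ into sets $S_I$ of size $h$,
one for each $I\subseteq\{1,\ldots,R\}$, and let $z_i$ be a vertex with trace $\bigcup_{I\ni i}S_I$. These traces are distinct proper subsets of $S$,
so $z_1,\ldots,z_R$ are distinct and lie outside $S$. Some $h$ of them form a clique $Z$. Every subset of $Z$ is the neighbourhood in $Z$ of at
least $h$ vertices of $S$, and hence $G[S\cup Z]$ contains $H$.
\end{proof}

\subsection{Parameterized complexity}

The parameterized version of {\sc upper dominating set} asks whether $\Gamma(G)\ge k$, where $k$ is the parameter.
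Our reduction starts from {\sc hitting set}, which is W[2]-complete \cite{DF}: given non-empty subsets $F_1,\ldots,F_m$ of a set $A$ and a
parameter $k$, decide whether some set of at most $k$ elements meets all of them.
For membership in W[1] we use the following characterization from \cite{CFG}.

\begin{lemma}\label{lem:W1}
A parameterized problem belongs to W[1] if and only if, for some computable function $f$, it is decided by a nondeterministic random access
machine with the following properties. On an input of size $n$ with parameter $k$, the number of steps, the addresses and the stored numbers
are at most $f(k)n^{O(1)}$, and all nondeterministic steps are among the last $f(k)$ steps. One such step guesses one number.
\end{lemma}

We use the usual notion of a fixed-parameter approximation.

\begin{definition}
The {\sc upper dominating set} problem is {\it approximable} in a class $X$ if there are a computable function $f$, a computable non-decreasing unbounded
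function $g$, and an algorithm that, given $G\in X$ and an integer $M\le\Gamma(G)$, returns in time $f(M)n^{O(1)}$ a minimal dominating
set of size at least $g(M)$.
\end{definition}

In particular, the problem is approximable if a minimal dominating set of size $g(\Gamma(G))$ can be found in polynomial time.

\section{W[2]-hardness for co-bipartite graphs}
\label{sec:hard}

In this section we reduce {\sc hitting set} to {\sc upper dominating set}. A solution is meant to choose one element from each of $k$ copies of $A$.
The difficulty is that a maximization problem rewards choosing more. We therefore arrange that additional choices make most of the solution redundant.
To do so, we pad each constraint with the elements that disagree with a tuple of hash values. This follows the padding idea in the lower bounds for
hypergraph dualization of Kobayashi, Kurita and Wasa \cite{KKW}; see also \cite{Mary26}.

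We use two families of hash functions. One creates the gap, and the other controls the constraints of the given instance, whose number is not bounded in terms of $k$.
The second family comes from the following result of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}. Related algebraic graphs were
brought into parameterized reductions by Lin \cite{Lin}.

\begin{lemma}\label{lem:norm}
Let $\Norm(x)=x^{1+q+\cdots+q^{k-1}}$ be the norm from $\F_{q^k}$ to $\F_q$. For any distinct $y_1,\ldots,y_k\in\F_{q^k}$ and any
$c_1,\ldots,c_k\in\F_q$, at most $k!$ elements $x\in\F_{q^k}$ satisfy $\Norm(x+y_i)=c_i$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:red}
Given an instance of {\sc hitting set} of size $N$ with parameter $k\ge2$, and an integer $M\ge 1$, one can construct in time $(2M)^{O(k)}N^{O(1)}$
a co-bipartite graph $G$ such that $\Gamma(G)\ge M$ if the instance has a solution, and $\Gamma(G)\le (k+2)!$ otherwise.
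\end{lemma}

\begin{proof}
Let the instance be $F_1,\ldots,F_m\subseteq A$, where $1\le m,|A|\le N$. Let $q$ be the smallest prime with $q\ge M$ and $q^k\ge N$.
By Bertrand's postulate, $q^k\le (2M)^k+4^kN$. Identify $A$ with a subset of $\F_{q^k}$, and choose distinct elements $y_1,\ldots,y_m\in\F_{q^k}$.
Also assign to the elements $x\in A$ distinct polynomials $\phi_x$ over $\F_q$ of degree less than $k$. Define functions from $A$ to $\F_q$ by
$$h_j(x)=\Norm(x+y_j)\quad(1\le j\le m),\qquad h_{m+\ell}(x)=\phi_x(\ell)\quad(1\le \ell\le M).$$
They have the following properties, the second by Lemma~\ref{lem:norm}.
\begin{itemize}
\item[(1)] Two distinct elements of $A$ agree on at most $k-1$ of $h_{m+1},\ldots,h_{m+M}$.
\item[(2)] At most $k-1$ of $h_1,\ldots,h_m$ are constant on any given set of $k!+1$ elements.
\end{itemize}

Let $B=(A\times\{1,\ldots,k\})\cup\{p_1,\ldots,p_M\}$, where the $p_\ell$ are new elements. Put $K_j=F_j\times\{1,\ldots,k\}$ for $j\le m$, and
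$K_{m+\ell}=\{p_\ell\}$ for $\ell\le M$. For each $j\le m+M$ and each $c\in\F_q^k$, let
$$e(j,c)=K_j\cup\{(x,i)\ :\ h_j(x)\ne c_i\}.$$
The sets $e(j,c)$ with the same $j$ form {\it group $j$}. A subset of $B$ meeting all sets of all groups is a {\it transversal}.

\medskip
\noindent
{\it Claim} 1. A set $T\subseteq B$ meets all sets of group $j$ if and only if $T$ meets $K_j$ or contains two elements $(x,i)$ and $(x',i)$ with $h_j(x)\ne h_j(x')$.

\medskip
Either condition is clearly sufficient. If both fail, let $c_i$ be the common value of $h_j(x)$ over all $(x,i)\in T$, or any value if there is no such element.
Then $T$ misses $e(j,c)$.

\medskip
\noindent
{\it Claim} 2. If the instance has a solution, then some minimal transversal has at least $M$ elements.

\medskip
Let $x_1,\ldots,x_k$ be a solution, with repetitions allowed. By Claim~1, the set $\{(x_1,1),\ldots,(x_k,k),p_1,\ldots,p_M\}$ is a transversal,
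and every transversal contained in it includes all of $p_1,\ldots,p_M$.

\medskip
\noindent
{\it Claim} 3. If the instance has no solution, then every minimal transversal $T$ has at most $(k+2)!$ elements.

\medskip
Let $T_i=\{x:(x,i)\in T\}$. If $|T_i|\le1$ for all $i$, then by Claim~1 the union of the $T_i$ is a solution. Hence some $T_i$ contains two distinct
elements $x$ and $x'$. The element $p_\ell$ occurs only in group $m+\ell$, so by minimality it can belong to $T$ only if $h_{m+\ell}(x)=h_{m+\ell}(x')$.
By (1), $T$ contains at most $k-1$ of the $p_\ell$. If $|T_i|\le k!$ for all $i$, we obtain $|T|\le k\cdot k!+k-1\le(k+2)!$.

Otherwise, choose $i$ and a set $Y\subseteq T_i$ of size $k!+1$. By (1) and (2), at most $2(k-1)$ of the functions $h_j$ are constant on $Y$.
The set $Y\times\{i\}$ meets all sets of all the other groups. For each of the at most $2(k-1)$ exceptional groups, Claim~1 provides at most two
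elements of $T$ that together meet all its sets. Thus $T$ contains a transversal of size at most $k!+1+4(k-1)\le (k+2)!$, and by minimality this transversal is $T$.

\medskip
It remains to turn the family into a graph, which we do as in \cite{KLMN}. The graph $G$ consists of two cliques. The first is $B\cup\{z\}$,
where $z$ is a new vertex. The second has a vertex for each pair $(j,c)$, whose neighbours in the first clique are the elements of $e(j,c)$.
Every dominating set meets the first clique, because it dominates $z$. A minimal dominating set that also meets the second clique has size 2.
A subset $D$ of the first clique is dominating if and only if $D\cap B$ is a transversal. Hence the remaining minimal dominating sets are exactly the
minimal transversals, and the lemma follows from Claims 2 and 3.
\end{proof}

\begin{theorem}\label{thm:hard}
In the class of co-bipartite graphs, the {\sc upper dominating set} problem is W[2]-hard, and it is not approximable unless $\mathrm{FPT}=\mathrm{W}[2]$.
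\end{theorem}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:red} with $M=(k+2)!+1$. For the second, suppose there is an approximation algorithm with guarantee $g$.
Given an instance of {\sc hitting set}, compute the smallest $M$ with $g(M)>(k+2)!$, construct $G$, and run the algorithm on $(G,M)$ for its allotted time.
It returns a minimal dominating set with more than $(k+2)!$ vertices if and only if the instance has a solution. Since $M$ depends only on $k$,
this is a fixed-parameter algorithm for {\sc hitting set}.
\end{proof}

\section{Algorithmic results}
\label{sec:alg}

\subsection{A polynomial-time approximation}

We certify large solutions by a fractional form of a criterion of Berge and Duchet \cite{BD}.

\begin{lemma}\label{lem:light}
Let $\nu$ be a probability distribution on $V$, and let $L=\{v:\nu(N[v])\le 1/k\}$. Every dominating set contained in $L$ has at least $k$ vertices.
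\end{lemma}

\begin{proof}
If $D\subseteq L$ is dominating, then $1\le\sum_{v\in D}\nu(N[v])\le |D|/k$.
\end{proof}

So it is enough to find a distribution $\nu$ for which $L$ is dominating. The uniform distribution on $k$ private neighbours would do, but there are too many
candidates to try. Instead, we divide a set $W$ containing many private neighbours into a small number of cells, and use whole cells in place of single vertices.
If this fails, then many private neighbours lie in a much smaller subset of $W$. The point of the proof is that the number of
candidates for this subset is polynomial in the factor by which $W$ shrinks, with an exponent independent of $k$. The nets and the chaining that we use
for this come from the theory of empirical processes; in particular, Claim~4 below is Dudley's packing argument \cite{Dudley}.

\begin{lemma}\label{lem:main}
For every integer $d\ge1$ there are a constant $k_0$ and an algorithm with running time $n^{O(d)}$ with the following property. Its input is a graph $G$,
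an integer $k\ge k_0$ with $n\ge 2^{k^7}$, and a non-empty set $U\subseteq V$ such that
\begin{itemize}
\item[$(*)$] for all $m\ge1$, the closed neighbourhoods have at most $k(2m)^d$ traces on every subset of $U$ of size at most $m$.
\end{itemize}
If there are a dominating set $T$ and a set $P\subseteq U$ with $|P|\ge 2^{k^7}$ and $|N[t]\cap P|\le1$ for all $t\in T$, then the algorithm returns
a minimal dominating set of size at least $k$.
\end{lemma}

The sets $T$ and $P$ are not part of the input. Throughout the proof, $k$ is sufficiently large in terms of $d$. We put
$$s=k^3,\qquad \varepsilon=k^{-3},\qquad r=\lceil n^{1/k^6}\rceil,\qquad \rho_j=r^{2^j}\quad(0\le j\le k).$$
Then $2^k\le r\le n^{2/k^6}$ and $\rho_k>n$. For a non-empty set $W\subseteq U$ and vertices $x,y\in V$, let
$$E_W(x,y)=(N[x]\,\triangle\, N[y])\cap W,\qquad \dist_W(x,y)=|E_W(x,y)|/|W|.$$
The function $\dist_W$ satisfies the triangle inequality. The following recursive algorithm is started with $W=U$.

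\medskip
\noindent
{\it Algorithm} $\mathcal A$

\begin{flushleft}
{\bf Input:} A non-empty set $W\subseteq U$.\\
{\bf Output:} A minimal dominating set of $G$ of size at least $k$, or nothing.
\end{flushleft}
\begin{enumerate}
\item For $j=0,\ldots,k$, greedily choose a maximal set $R_j\subseteq V$ in which any two vertices $x,y$ satisfy $\dist_W(x,y)>1/\rho_j$.
\item Partition $W$ into {\it cells}, placing $u$ and $u'$ in the same cell if $N[u]\cap R_0=N[u']\cap R_0$.
\item For every sequence $C_1,\ldots,C_s$ of cells, with repetitions allowed:
\begin{itemize}
\item Let $\nu$ be the average of the uniform distributions on $C_1,\ldots,C_s$.
\item If $L=\{v:\nu(N[v])\le1/k\}$ is dominating, output a minimal dominating subset of $L$ and stop the whole computation.
\end{itemize}
\item For every $j<k$, $x\in R_j$ and $y\in R_{j+1}$ with $\dist_W(x,y)\le 2/\rho_j$:
\begin{itemize}
\item Let $W'$ be the union of $E_W(x,y)$ and all cells $C$ with $|C\cap E_W(x,y)|>\varepsilon|C|$.
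\item If $W'\ne\emptyset$, call $\mathcal A$ on $W'$. We say that $W'$ is a {\it child of $W$ of level $j$}.
\end{itemize}
\end{enumerate}

By Lemma~\ref{lem:light}, any output has size at least $k$. The next three claims bound the running time.

\medskip
\noindent
{\it Claim} 4. $|R_j|\le\rho_j^{3d}$.

\begin{proof}
Let $a=|R_j|\ge2$ and $\rho=\rho_j$. Draw $m=\lceil 2\rho\ln a\rceil\le3\rho\ln a$ vertices of $W$ uniformly and independently.
Two given vertices of $R_j$ have the same trace on the sample with probability at most $e^{-m/\rho}\le a^{-2}$. Hence for some sample all $a$ traces are
distinct, and $(*)$ gives $a\le k(6\rho\ln a)^d$. Since $\ln a\le 2d\,a^{1/(2d)}$, it follows that $a\le k^2(12d\rho)^{2d}$.
This is at most $\rho^{3d}$, because $\rho\ge2^k$.
\end{proof}

\noindent
{\it Claim} 5. Step 3 examines at most $n$ sequences.

\begin{proof}
Let $b$ be the largest size of a shattered subset of $U$. By $(*)$, either $b=0$ or $2^b\le k(2b)^d$, and hence $2^{b+1}\le k^2$ for large $k$.
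The family $\{N[u]:u\in U\}$ does not shatter any $2^{b+1}$ vertices. Indeed, otherwise we could label these vertices $x_I$ with $I\subseteq\{1,\ldots,b+1\}$
and choose $u_1,\ldots,u_{b+1}\in U$ such that $x_I\in N[u_i]$ exactly when $i\in I$. Then $\{u_1,\ldots,u_{b+1}\}$ would be shattered.
By Lemma~\ref{lem:sauer} and Claim~4, there are at most $(r^{3d}+1)^{k^2}\le r^{4dk^2}$ cells. So there are at most $r^{4dk^5}\le n^{8d/k}\le n$ sequences.
\end{proof}

\noindent
{\it Claim} 6. A child of $W$ of level $j$ has at most $|W|/\sqrt{\rho_j}$ vertices. The call on $W$ generates at most $|W|^{20d}$ calls in total, including itself.

\begin{proof}
The cells added to $E_W(x,y)$ in Step 4 have at most $|E_W(x,y)|/\varepsilon$ vertices altogether. Therefore
$|W'|\le 2(1+k^3)|W|/\rho_j\le |W|/\sqrt{\rho_j}$.

We prove the second statement by induction on $|W|$. If $|W|=1$, there are no children. Otherwise, by Claim~4 there are at most
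$|R_j||R_{j+1}|\le\rho_j^{9d}$ children of level $j$, and the number of calls is at most
$$1+\sum_{j<k}\rho_j^{9d}\left(\frac{|W|}{\sqrt{\rho_j}}\right)^{20d}=1+|W|^{20d}\sum_{j<k}\rho_j^{-d}\le 1+\frac{|W|^{20d}}2\le|W|^{20d}.\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

Thus the running time is $n^{O(d)}$, whether or not $T$ and $P$ exist. The next claim completes the proof of Lemma~\ref{lem:main}.

\medskip
\noindent
{\it Claim} 7. If $T$ and $P$ exist, then the algorithm produces an output.

\begin{proof}
Suppose it does not, so that all recursive calls are made. Start from $U$, and move from the current set $W$ to a child $W'$ with
$|P\cap W'|>\varepsilon|P\cap W|$ for as long as such a child exists. By Claim~6, each move divides $|W|$ by at least $\sqrt r\ge n^{1/(2k^6)}$,
so there are at most $2k^6$ moves. The set $W$ at which we stop satisfies
$$|P\cap W|\ge 2^{k^7}k^{-6k^6}\ge 4k.$$
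Let $\mu$ be the uniform distribution on $P\cap W$. Then $\mu(N[t])\le 1/(4k)$ for all $t\in T$, and $\mu(W')\le\varepsilon$ for every child $W'$ of $W$.
Let $\bar\mu$ be the distribution obtained by spreading the mass $\mu(C)$ of each cell $C$ of $W$ uniformly over $C$. We show that
\begin{equation}\label{eq:spread}
\bar\mu(N[t])\le\frac1{2k}\qquad\mbox{for all }t\in T.
\end{equation}

Fix $t\in T$. By the maximality of $R_j$, there is $t_j\in R_j$ with $\dist_W(t,t_j)\le1/\rho_j$. Put $E_j=E_W(t_j,t_{j+1})$.
Since $\dist_W(t_j,t_{j+1})\le2/\rho_j$, this pair is considered in Step 4. Hence $\mu(E_j)\le\varepsilon$, and the cells $C$ with
$|C\cap E_j|>\varepsilon|C|$ have total mass at most $\varepsilon$. The other cells contribute at most $\varepsilon$ to $\bar\mu(E_j)$, so $\bar\mu(E_j)\le2\varepsilon$.

Since $\rho_k>n$, the vertices $t$ and $t_k$ have the same trace on $W$. Therefore $E_W(t,t_0)\subseteq E_0\cup\cdots\cup E_{k-1}$.
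Moreover, $N[t_0]\cap W$ is a union of cells, so $\bar\mu(N[t_0])=\mu(N[t_0])$. It follows that
$$\bar\mu(N[t])\le\bar\mu(N[t_0])+2k\varepsilon=\mu(N[t_0])+2k\varepsilon\le\mu(N[t])+3k\varepsilon\le\frac1{4k}+\frac3{k^2},$$
which proves (\ref{eq:spread}).

Now draw $z_1,\ldots,z_s$ independently from $\bar\mu$, and let $\sigma(t)$ be the fraction of indices $i$ with $z_i\in N[t]$.
By (\ref{eq:spread}), $(*)$ and Lemma~\ref{lem:vc},
$$\mathbb E\max_{t\in T}\sigma(t)\le\frac1{2k}+C\sqrt{\frac{\ln(2k(2k^3)^d)}{k^3}}\le\frac1k.$$
Let $C_i$ be the cell containing $z_i$, and let $\nu$ be the distribution that Step 3 associates with $C_1,\ldots,C_s$.
Given these cells, each $z_i$ is uniform in $C_i$, so $\nu(N[t])$ is the conditional expectation of $\sigma(t)$. Hence
$\mathbb E\max_{t\in T}\nu(N[t])\le \mathbb E\max_{t\in T}\sigma(t)\le 1/k$. For some sequence of cells we therefore have $T\subseteq L$.
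Then $L$ is dominating and Step 3 produces an output, a contradiction.
\end{proof}

\begin{theorem}\label{thm:approx}
A minimal dominating set of size $\Omega((\log\Gamma(G))^{1/7})$ can be found in polynomial time
\begin{itemize}
\item[(a)] in every class of graphs of bounded VC-dimension,
\item[(b)] in the class of $H$-free perfect graphs, for every co-bipartite graph $H$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases we try all $k\ge k_0$ with $2^{k^7}\le n$. We return the largest set found, or an arbitrary minimal dominating set if none is found.

(a) Let $d\ge 1$ bound the VC-dimension. By Lemma~\ref{lem:sauer}, the set $U=V$ satisfies $(*)$. By Lemmas~\ref{lem:private} and~\ref{lem:main},
we obtain a set of size at least $k$ whenever $\Gamma(G)\ge2^{k^7}$.

(b) Let $d=|V(H)|$. If $\alpha(G)\ge k$, we take a maximum independent set. Otherwise, we partition $V$ into fewer than $k$ cliques and run the algorithm with each of
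them as $U$. On a subset of $U$ of size $m$, the vertices of $U$ give a single trace. By Lemmas~\ref{lem:cob}(a) and~\ref{lem:sauer}, each of the other cliques gives
at most $(m+1)^d$ traces. So $(*)$ holds. If $\Gamma(G)\ge k2^{k^7}$, then one of the cliques contains at least $2^{k^7}$ vertices of the set $P$ from
Lemma~\ref{lem:private}, and Lemma~\ref{lem:main} yields a set of size at least $k$.
\end{proof}

\subsection{Membership in W[1]}

Let $G$ have VC-dimension at most $d$. To apply Lemma~\ref{lem:W1} we must overcome two obstacles. A minimal dominating set of size at least $k$ may be much larger
than $k$, and testing domination appears to require a pass through all vertices.

For the first obstacle we adapt an argument from Mary's enumeration algorithm \cite{Mary24}. Call a set $Z\subseteq V$ {\it consistent} if, for every
$Q\subseteq V$ with $|Q|\le d+1$, there is a vertex $u$ with $N[u]\cap Q=Z\cap Q$. The consistent sets do not shatter any $d+1$ vertices, so by Lemma~\ref{lem:sauer}
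there are at most $(n+1)^d$ of them. The same bound holds for the subsets of the first $i$ vertices that satisfy the condition for all $Q$ within these vertices.
Hence all consistent sets can be listed in polynomial time by adding one vertex at a time.

\begin{lemma}\label{lem:nojump}
If $\Gamma(G)\ge k\ge 1$, then at least one of the following holds:
\begin{itemize}
\item[(a)] $G$ has a minimal dominating set $D$ with $k\le|D|\le(d+1)k$,
\item[(b)] there is a consistent set $Z$ such that $V-Z$ is dominating and contains no dominating set of size less than $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be an inclusion-wise maximal set among the dominating sets that contain no dominating set of size less than $k$.
Such sets exist, because an upper dominating set is one of them. Put $Z=V-Y$. If $Z$ is consistent, then (b) holds.
Otherwise, let $Q$ be a set of at most $d+1$ vertices such that $Z\cap Q$ is not a trace on $Q$.

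For each $x\in Z$, the maximality of $Y$ gives a dominating set $D_x\subseteq Y\cup\{x\}$ of size less than $k$. Consider
$$Y'=(Q-Z)\cup\bigcup_{x\in Q\cap Z}(D_x-\{x\}).$$
This is a subset of $Y$ of size at most $(d+1)k$. If some $N[u]$ misses $Y'$, then it misses $Q-Z$, and it contains each $x\in Q\cap Z$ because it meets $D_x$.
Thus $N[u]\cap Q=Z\cap Q$, contrary to the choice of $Q$. So $Y'$ is dominating, and any minimal dominating subset of $Y'$ satisfies (a).
\end{proof}

For the second obstacle we count the undominated vertices, using the identity that underlies the linear-algebraic proofs of Sauer's lemma.

\begin{lemma}\label{lem:count}
After polynomial-time preprocessing of $G$, a random access machine can test whether a given set $D$ is dominating in a number of steps that depends only on $|D|$ and $d$.
\end{lemma}

\begin{proof}
For $S\subseteq V$, let $c(S)$ be the number of vertices $u$ with $S\subseteq N[u]$. We tabulate $c(S)$ for all $S$ of size at most $d$.
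For each set $Q$ of size $d+1$, we also store a subset $A_Q\subseteq Q$ that is not a trace on $Q$. The tables are stored as nested arrays, so that an entry is reached in $O(d)$ steps.

Suppose $|S|>d$, and choose $Q\subseteq S$ of size $d+1$. No vertex $u$ satisfies both $S-Q\subseteq N[u]$ and $N[u]\cap Q=A_Q$. By inclusion and exclusion,
$$\sum_{A_Q\subseteq B\subseteq Q}(-1)^{|B-A_Q|}\,c((S-Q)\cup B)=0.$$
The term with $B=Q$ is $\pm c(S)$, and all other terms involve proper subsets of $S$. We can therefore compute $c(S)$ for all $S\subseteq D$, in order of size,
using only table look-ups, additions and subtractions. The number of vertices not dominated by $D$ is $\sum_{S\subseteq D}(-1)^{|S|}c(S)$.
\end{proof}

\begin{theorem}\label{thm:W1}
For every fixed $d$, the {\sc upper dominating set} and {\sc minimum dominating set} problems belong to W[1] for graphs of VC-dimension at most $d$.
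\end{theorem}

\begin{proof}
We describe a machine as in Lemma~\ref{lem:W1}. It first lists the consistent sets $Z$. Whenever $V-Z$ is dominating, it computes a minimal dominating subset of $V-Z$
and accepts if this subset has at least $k$ vertices. It then performs the preprocessing of Lemma~\ref{lem:count}. Finally, it guesses a set $D$ with
$k\le|D|\le(d+1)k$, and accepts if $D$ is dominating and none of the sets $D-\{v\}$, $v\in D$, is. By Lemma~\ref{lem:nojump}, the machine can accept if and only if $\Gamma(G)\ge k$.
For {\sc minimum dominating set}, it suffices to preprocess, guess at most $k$ vertices and perform one test.
\end{proof}

\section{The dichotomy}
\label{sec:main}

We now put the previous sections together.

\begin{theorem}\label{thm:main}
Let $X$ be a hereditary class that consists of perfect graphs or has bounded independence number.
\begin{itemize}
\item If $X$ contains all co-bipartite graphs, then the {\sc upper dominating set} problem is W[2]-hard in $X$, and it is not approximable in $X$ unless $\mathrm{FPT}=\mathrm{W}[2]$.
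\item Otherwise, a minimal dominating set of size $\Omega((\log\Gamma(G))^{1/7})$ can be found in polynomial time for $G\in X$. If the independence number is bounded in $X$,
then in addition the exact problem belongs to W[1].
\end{itemize}
\end{theorem}

Here membership in W[1] is understood under the promise that the input graph belongs to $X$.

\begin{proof}
The first part is Theorem~\ref{thm:hard}. For the second, let $H$ be a co-bipartite graph outside $X$. Since $X$ is hereditary, its graphs are $H$-free.
If they are perfect, we apply Theorem~\ref{thm:approx}(b). If their independence number is bounded, then so is their VC-dimension by Lemma~\ref{lem:cob}(b), and
we apply Theorems~\ref{thm:approx}(a) and~\ref{thm:W1}.
\end{proof}

The second part cannot be strengthened to exact solvability in polynomial time unless $\mathrm P=\mathrm{NP}$. Indeed, it is shown in \cite{source} that the problem is NP-hard in a
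proper hereditary subclass of co-bipartite graphs.

The theorem can also be phrased in the language of boundary classes used in \cite{source}. Call a hereditary class {\it tough} if the problem is not approximable in it.
As for NP-hardness, a {\it limit class} is the intersection of a decreasing sequence of tough classes, and a {\it boundary class} is a minimal limit class.

\begin{corollary}
If $\mathrm{FPT}\ne\mathrm{W}[2]$, then the co-bipartite graphs form a boundary class for the approximability of {\sc upper domination}. It is the only boundary class of
bounded independence number.
\end{corollary}

\begin{proof}
The class is tough, so it is a limit class. It remains to show that every limit class $Y=\bigcap_iX_i$ of bounded independence number contains it.
Otherwise, $Y\subseteq\Free(\overline K_c,H)$ for some $c$ and some co-bipartite graph $H$. Then some $X_i$ contains neither $\overline K_c$ nor $H$,
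and by Theorem~\ref{thm:main} this class is not tough.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have shown that {\sc upper domination} is W[2]-hard to approximate within any computable function of the optimum. Among hereditary classes of perfect graphs
and hereditary classes of bounded independence number, the problem becomes approximable as soon as one co-bipartite graph is excluded.

We were not able to remove the restriction to these two families. By Theorem~\ref{thm:hard}, the dichotomy extends to all hereditary classes if the problem is approximable
for $H$-free graphs whenever $H$ is co-bipartite, and we conjecture that it is. Our proof uses perfection only to obtain a large independent set or a partition into few cliques.
In general $H$-free graphs, neither need be available.

Two further questions remain. Can the guarantee $(\log\Gamma)^{1/7}$ be improved to $\Gamma^{c}$, with $c>0$ depending on the VC-dimension?
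Does the exact problem belong to W[1] for $H$-free perfect graphs when $H$ is co-bipartite?

\end{document}
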